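\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sL}{{\mathcal L}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sha}{Sha}

\title[Cassels--Tate for zero-cycles]{A Cassels--Tate theorem for zero-cycles and its application}
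\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zero-cycles, Brauer--Manin obstruction, Selmer groups, class field theory}
\subjclass[2020]{Primary 14C25; Secondary 14G12, 14F22, 11G45.}

\begin{document}

\begin{abstract}
We show that the Brauer--Manin obstruction for zero-cycles on any smooth projective variety over a number field is detected on curves. An adelic zero-cycle is orthogonal to the Brauer group exactly when it can be approximated, modulo every integer, by sums of Selmer classes of curves in the variety. This is the conjecture (E) of Colliot-Th\'el\`ene, Sansuc, Kato and Saito with Selmer classes in place of global cycles, and it holds unconditionally. It yields an existence theorem for Brauer classes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Class field theory describes the cohomological invariants of a variety by means of its cycles. Over a local field it compares $SK_1(X)$ with the abelian fundamental group (see \cite{Bl}, \cite{Sa85} and \cite{GR}). Questions about cycles in higher dimension can then often be reduced to curves, as Gupta and Rathore do in \cite[\S~5]{GR}. Over a number field, the central open problem of this kind compares zero-cycles with the Brauer group. Here a reduction to curves has been missing, because a curve in $X$ carries many more Brauer classes than $X$ does. This paper provides such a reduction.

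Let $X$ be a smooth projective geometrically connected variety over a number field $k$. For a place $v$, put $X_v=X\times_k k_v$. Let $CH_0'(X_v)$ be $CH_0(X_v)$ if $v$ is finite, and its quotient by the classes of complex points if $v$ is infinite. Put $CH_{0,\A}(X)=\prod_v CH'_0(X_v)$. The sum of the local invariants defines the Brauer--Manin pairing
\[
CH_{0,\A}(X)\times \Br(X)\to \Q/\Z,
\]
which vanishes on global cycles. Conjecture (E) is due to Colliot-Th\'el\`ene and Sansuc \cite{CTS}, Kato and Saito \cite[\S~7]{KS} and Colliot-Th\'el\`ene \cite{CT95}; see \cite{Wit} for its present form. It predicts that every $z\in CH_{0,\A}(X)$ orthogonal to $\Br(X)$ agrees with a global cycle modulo any given $n$, at any given finite set of places.

The conjecture is known for conic bundles over $\PP^1$ \cite{Sal} and for compactifications of homogeneous spaces of connected linear groups \cite{HW20}. It is stable under rationally connected fibrations over projective spaces \cite{HW16}; see \cite{LW} for recent work. For surfaces with $p_g>0$ there are only special or conditional results, such as \cite{Gaz} and \cite{Ie}. For arbitrary $X$, one knows a version in which cycles are replaced by \'etale cohomology classes (\cite{Sa89}, \cite{CT99}), and a version for the generic period \cite{ES}. The former does not see the kernels of the local cycle maps, which can be non-zero \cite{PS}.

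For a curve with Jacobian $J$, the conjecture holds if the Tate--Shafarevich group $\Sha(J)$ is finite (\cite{Sa89}, \cite{CT99}). The proof has two halves. The unconditional half is the Cassels--Tate exact sequence, which produces Selmer classes. The finiteness of $\Sha(J)$ then turns these into divisors. We prove the unconditional half in every dimension.

Let $C$ be a smooth projective geometrically connected curve over a number field $L$. A \emph{Selmer family of level $n$} on $C$ is a family $(c_w)$ of zero-cycles of degree one on the curves $C_{L_w}$, such that the $n$-coverings defined by the $c_w$ all come from one $n$-covering over $L$ (see Section~\ref{sec:cov}). If $C\subset X_L$, the family has the image $(\sum_{w\mid v}c_w)_v$ in $CH_{0,\A}(X)$. Our main results are the following.

\begin{thm}\label{thm:A}
Let $X$ be a smooth projective geometrically connected variety of dimension at least two over a number field $k$, embedded by three times a very ample divisor. For $z\in CH_{0,\A}(X)$, the following are equivalent.
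\begin{enumerate}
\item $z$ is orthogonal to $\Br(X)$.
\item For every $n\geq1$ and every finite set $S$ of places, the class of $z$ in $\prod_{v\in S}CH'_0(X_v)/n$ is a sum of images of Selmer families of level $n$. These families lie on smooth linear curve sections $C\subset X_L$, for finite extensions $L/k$.
\end{enumerate}
\end{thm}

For the Hasse principle, one curve suffices.

\begin{thm}\label{thm:B}
Let $X$ be as above. Assume that a family of local zero-cycles of degree one is orthogonal to $\Br(X)$. Let $l$ be a prime and let $n\geq 1$. Then there are an extension $L/k$ of degree prime to $l$ and a smooth linear curve section $C\subset X_L$, with Jacobian $J$, such that $C$ has a zero-cycle of degree one over every completion of $L$ and
\[
[\Pic^1_C]\in n\Sha(J).
\]
\end{thm}

We do not prove conjecture (E) itself, even assuming that Tate--Shafarevich groups are finite. Every Selmer family has a class in $\Sha(J)$, and it is global modulo $n$ if this class vanishes. Theorem~\ref{thm:A} shows that these classes are the only remaining obstacle. But the curves depend on $n$, so the finiteness of each $\Sha(J)$ does not remove them. The closest result in spirit is Schoen's theorem over finite fields \cite{Sc}, which reduces the integral Tate conjecture for one-cycles over $\overline{\F}_p$ to the Tate conjecture for surfaces.

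\subsection{Application}
Wiesend showed that \'etale covers of an arithmetic scheme can be constructed from covers of its curves of bounded degree (\cite{Wi}, \cite{KeS}). We obtain an existence theorem of the same kind for the Brauer group. By a \emph{character} of $CH_{0,\A}(X)$ we mean a sum $\chi=\sum_v\chi_v$ of homomorphisms $\chi_v\colon CH'_0(X_v)\to\Q/\Z$ of finite order, almost all zero.

\begin{thm}\label{thm:C}
Let $X$ be as above. A character $\chi$ of $CH_{0,\A}(X)$ is induced by an element of $\Br(X)$ if and only if there is an $n\geq 1$ with the following property: for every finite extension $L/k$ and every smooth linear curve section $C\subset X_L$, the pull-back of $\chi$ to $CH_{0,\A}(C)$ is induced by an element of $\Br(C)[n]$.
\end{thm}

The $\chi_v$ are not assumed to come from local Brauer classes, and no compatibility is assumed among the classes on the various curves.

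\subsection{Idea of the proofs}
We fibre a blow-up of $X$ in curves $C_t$ and consider a character $\chi$ that kills the Selmer families on all fibres. Duality produces coverings of $C_t$ with prescribed behaviour at the support of $\chi$, but they are insoluble at some auxiliary places. The task is to show that these places do not matter.

In Sections~\ref{sec:move} and~\ref{sec:rec} we show that auxiliary places on different fibres cancel when they have the same reduction. This expresses $\chi$ as a sum of local terms at the auxiliary places. The local terms turn out to be quadratic. In Section~\ref{sec:quad} we account for their quadratic part by a global class that vanishes on points of the curves. In Section~\ref{sec:lin} we show that their linear part dies on one finite cover of the base. This leaves finitely many obstructions, which we compare with $\Br(X)$ in Section~\ref{sec:desc}.

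Several ingredients adapt known ideas. Section~\ref{sec:move} refines Moret-Bailly's method \cite{MB}. Section~\ref{sec:lin} follows Wiesend's strategy, with Suslin's rigidity argument \cite{Su}. The class of Section~\ref{sec:quad} is a relative of the quadratic forms in \cite{PR}. Section~\ref{sec:desc} uses the arguments of Harari's formal lemma \cite{Ha}, of Skorobogatov's fibration method \cite{Sk90}, and of Liang's passage from cycles to points \cite{Li}.

\subsection{Notations}
Cohomology is \'etale or continuous Galois cohomology. We write $G_F$ for the absolute Galois group of a field $F$. For a finite Galois module $N$, its Cartier dual is $N^*$. The residue field of a finite place $w$ is $\F_w$. For a smooth affine curve $D$ with smooth completion $\overline D$ and reduced boundary $E$, the group $\Pic(\overline D,E)$ consists of the divisors on $D$ modulo divisors of functions equal to $1$ on $E$. We use Hilbert's irreducibility theorem together with weak approximation, as in \cite{Ek}.

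\section{Coverings of curves}\label{sec:cov}

Let $C$ be a smooth projective geometrically connected curve over a field $F$ of characteristic zero, with Jacobian $J$. We recall some standard facts (see \cite[Chapter~6]{Sk}). An \emph{$n$-covering} of $C$ is a class $s\in H^1(C,J[n])$ which is geometrically the pull-back of multiplication by $n$ on $J$. If $n$-coverings exist, then $H^1(F,J[n])$ permutes them simply transitively. Each $s$ is pulled back from a map $P_s\to\Pic^1_C$, where $P_s$ is a $J$-torsor with $n[P_s]=[\Pic^1_C]$.

A zero-cycle $c$ of degree one defines a unique $n$-covering $\kappa(c)$ whose value at $c$ is zero in $H^1(F,J[n])$. It is the pull-back of multiplication by $n$ along $P\mapsto P-c$. We have $\kappa(c)=\kappa(c')$ if and only if $c-c'\in n\Pic^0(C)$. We call $s$ \emph{soluble} if it is of the form $\kappa(c)$. Suppose that $F$ is $p$-adic, $p\nmid n$ and $C$ has good reduction. Then $C$ has a zero-cycle of degree one and $J(F)/n$ is the unramified subgroup of $H^1(F,J[n])$. Hence $s$ is soluble if and only if it extends to the smooth model.

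\begin{lem}\label{lem:orth}
Let $C$ be a curve as above over a number field $L$, with a divisor of degree $e$. Then every Selmer family of level $ne$ is orthogonal to $\Br(C)[n]$.
\end{lem}
\begin{proof}
Modulo constants, $\Br(C)$ embeds in the quotient of $H^1(L,J)$ by $[\Pic^1_C]$, and $e$ kills the latter class. Let $s$ be the $ne$-covering of the family $(c_w)$. Then every element of $\Br(C)[n]$ is the sum of a constant and a class $\xi\cup s$ with $\xi\in H^1(L,J[ne])$. The second summand vanishes on each $c_w$, and the first pairs to zero by reciprocity.
\end{proof}

\begin{lem}\label{lem:PT}
Let $N$ be a finite Galois module over a number field $L$, and let $L''/L$ be a finite Galois extension splitting $N^*$. Let $\Sigma$ be a finite set containing the infinite places, the places dividing $|N|$ and those ramified in $L''$. Suppose that $(a_w)\in\prod_{w\in\Sigma}H^1(L_w,N)$ is orthogonal to $H^1(L''/L,N^*)$. Then $(a_w)$ comes from a class in $H^1(L,N)$ that ramifies outside $\Sigma$ only at places split in $L''$.
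\end{lem}
\begin{proof}
The group $H=H^1(\sO_{L,\Sigma},N^*)$ is finite. An element of $H$ outside $H^1(L''/L,N^*)$ restricts to a non-zero homomorphism on $G_{L''}$. By Chebotarev's theorem it is non-zero at some place outside $\Sigma$ that splits in $L''$. Let $W$ contain one such place for each of these elements. By Poitou--Tate duality \cite[I, Theorem~4.10]{Mi}, the image of $H^1(\sO_{L,\Sigma\cup W},N)$ in $\prod_{w\in\Sigma}H^1(L_w,N)$ is the annihilator of the elements of $H$ that vanish at $W$. These lie in $H^1(L''/L,N^*)$.
\end{proof}

From now on $X$ is as in Theorem~\ref{thm:A}. Let $e\geq 9$ be its degree and put $r=\dim X-1$. Let $B$ be the intersection of $X$ with a general linear subspace of codimension $r+1$. Let $X'$ be the blow-up of $X$ along $B$, and let $\pi\colon X'\to\PP^r$ be the projection. Its fibres $C_t$ are the linear curve sections through $B$. We identify the groups $CH_0$ and $\Br$ of $X'$ with those of $X$.

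\begin{lem}\label{lem:fib}
We can choose $B$ so that the following hold.
\begin{enumerate}
\item $B=\Spec(k')$, where $k'/k$ has no non-trivial abelian subextension.
\item The fibres of $\pi$ are geometrically integral over an open set $V\subset\PP^r$ whose complement has codimension at least two.
\end{enumerate}
\end{lem}
\begin{proof}
The generic linear section of dimension zero has Galois group $S_e$. So (1) follows from Hilbert's theorem. For (2), it suffices to consider the fibres over a general line. They form a Lefschetz pencil on a smooth surface. A non-integral member would be $C_1+C_2$ with $C_1\cdot C_2=1$. The degrees $d_i$ of the $C_i$ are at least $3$, and the Hodge index theorem gives $C_1\cdot C_2\geq d_1d_2/(d_1+d_2)>1$. This is a contradiction.
\end{proof}

Over $k'$, the exceptional divisor provides a section $b$ of $\pi$. Let $T\subset V\cap\A^r$ be a dense affine open set over which $\pi$ is smooth, and let $J\to T$ be the relative Jacobian. All our results follow from the next theorem.

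\begin{thm}\label{thm:key}
Let $\chi$ be a character of $CH_{0,\A}(X)$ killed by $n$. Assume that $\chi$ vanishes on the Selmer families of level $n$ on $C_t$, for every finite extension $L/k$ and every $t\in T(L)$. Then $\chi$ is induced by an element of $\Br(X)$.
\end{thm}

We fix such a $\chi$ until the end of Section~\ref{sec:desc}, and put $N=J[n]$. Let $S$ be a finite set containing the infinite places, the places dividing $2n$ and the support of $\chi$. Put $\sO=\sO_{k,S}$. Choose an affine open set $\sT\subset\A^r_{\sO}$ with generic fibre $T$, over which $\pi$ extends to a smooth projective curve. We shall enlarge $S$ and shrink $\sT$ finitely many times.

For $t\in T(L)$, we call a place $w$ of $L$ \emph{integral} if it does not lie over $S$ and $t\in\sT(\sO_w)$. We call it \emph{good} if it is moreover unramified over $k$. Almost all places are good.

Let $F/k_v$ be finite and let $\tau\in T(F)$. For a soluble covering $s=\kappa(c)$ of $C_\tau$, let $\chi(s)$ be the value of $\chi_v$ on the push-forward of $c$. For a covering $s$ over a number field which is soluble above $S$, let $\chi(s)$ be the sum of these values over the places above $S$. The hypothesis of Theorem~\ref{thm:key} then reads
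\begin{equation}\label{eq:hyp}
\chi(s)=0\quad\text{if $s$ is soluble at every place.}
\end{equation}

\begin{lem}\label{lem:open}
Let $D\to T$ be a morphism of varieties, let $\tilde s$ be an $n$-covering of $X'\times_{\PP^r}D$, and let $F/k_v$ be finite. The set of $P\in D(F)$ at which $\tilde s_P$ is soluble is open, and $\chi(\tilde s_P)$ is locally constant on it.
\end{lem}
\begin{proof}
By smoothness, a cycle $c$ with $\tilde s(c)=0$ deforms to the nearby fibres. The value of a finite \'etale torsor is locally constant. So is the class of a cycle modulo $n$, by \cite[Lemme~1.8]{Wit}.
\end{proof}

\section{A moving lemma}\label{sec:move}

In this section, $D$ is a smooth affine curve over $k$ with a morphism to $T$, and $\tilde s$ is an $n$-covering of $X'\times_{\PP^r}D$. Put $E=\overline D\setminus D$ and $G_v=\Pic(\overline D_v,E_v)$. A closed point $P$ of $D_v$ is \emph{soluble} if $\tilde s_P$ is soluble over the residue field of $P$. A divisor is soluble if all points in its support are. The function $P\mapsto\chi(\tilde s_P)$ extends linearly to soluble divisors on $D_v$, and we denote it by $\chi_v$.

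In the proofs we treat the components of $D$ separately and replace $k$ by the field of constants. Thus we may assume that $D$ is geometrically connected.

\begin{lem}\label{lem:local}
Let $v$ be finite. There are an effective soluble divisor $a$ on $D_v$ and an open subgroup $U$ of the degree zero part of $G_v$ with the following property. If $d\geq a$ is soluble, then every class in $[d]+U$ contains a reduced effective soluble divisor $d'$ with $\chi_v(d')=\chi_v(d)$. In particular, the classes of soluble divisors form an open subgroup of $G_v$.
\end{lem}
\begin{proof}
Every covering becomes soluble over a finite extension $F$, and the points of $D(F)$ with residue field $F$ are dense. So there are infinitely many soluble points, by Lemma~\ref{lem:open}. Let $a$ be reduced, effective and soluble, with $\deg(a-E)$ at least twice the genus. Let $W$ be a neighbourhood of $a$ consisting of reduced soluble divisors with the same value of $\chi_v$. Since $H^1(\sO(a-E))=0$, the class map $W\to G_v$ is submersive at $a$. Its image therefore contains a coset $[a]+U$.

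Write $d=a+d_0$. Moving the points of $d_0$ slightly and separately, we get a reduced soluble $d_0'$ with $\chi_v(d_0')=\chi_v(d_0)$ and $[d_0'-d_0]\in U$. A given class in $[d]+U$ is then $[a'+d_0']$ with $a'\in W$. The system $|a'-E|$ has no base points. So we can make $a'$ disjoint from $d'_0$ by adding $\dv(1+f)$, for a small general $f\in H^0(\sO(a'-E))$.
\end{proof}

\begin{prop}\label{prop:move}
Let $c$ be a divisor on $D$. For each place $v$, let $c_v$ be a soluble divisor with $[c_v]=[c]$ in $G_v$. Assume that $c_v=c$ for the infinite places and for almost all $v$. Then $\sum_v\chi_v(c_v)=0$.
\end{prop}
\begin{proof}
Fix an effective divisor $h\neq0$ on $D$. Choose a finite set $\Sigma$ of finite places, containing those over $S$ and those where $c_v\neq c$, such that the following hold over $R=\sO_{k,\Sigma}$.
\begin{itemize}
\item $\overline D$ has a smooth projective model $\overline\sD$, in which the closure $\sE$ of $E$ is \'etale and disjoint from the closures of $c$ and $h$.
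\item The map to $T$ extends to $\overline\sD\setminus\sE\to\sT$, and $\tilde s$ extends over $\overline\sD\setminus\sE$.
\end{itemize}
A divisor whose closure misses $\sE$ is then soluble at the finite places outside $\Sigma$.

For $v\in\Sigma$, take $a$ and $U=U_v$ from Lemma~\ref{lem:local}. Choose a soluble $a_v$ with $a_v\geq a$ and $a_v+c_v\geq a$. Passing to multiples of $h$ and of the $a_v$, we may assume that they all have the same degree. The degree zero part of $G_v$ is an extension of a compact group by a quotient of $\sO(E_v)^\times$. The quotient of $\prod_{v\in\Sigma}\sO(E_v)^\times$ by $\sO(\sE)^\times$ is compact, since class numbers are finite. Hence, for all sufficiently divisible even $\nu$, there is a totally positive unit $u\in\sO(\sE)^\times$ such that
\[
\nu[h]+[u]\in\nu[a_v]+U_v\quad\text{for all }v\in\Sigma.
\]
Here $[u]$ is the class of the divisor of any function equal to $u$ on $E$.

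Let $\epsilon\in\{0,1\}$ and put $\sL=\sO(\nu h+\epsilon c)$ on $\overline\sD$, with $\nu$ large. The sections of $\sL$ equal to $u$ on $\sE$ form a coset of $\Lambda=H^0(\overline\sD,\sL(-\sE))$. For $v\in\Sigma$, Lemma~\ref{lem:local} gives a section over $k_v$, equal to $u$ on $E$, whose zero divisor is reduced and soluble with value $\chi_v(\nu a_v+\epsilon c_v)$. These conditions on the zero divisor are open. By strong approximation, they hold at all $v\in\Sigma$ for every section in some set $f_0+\Lambda_0$, where $f_0|_{\sE}=u$ and $\Lambda_0\subset\Lambda$ is a lattice in $\Lambda\otimes_\Z\mathbb R$.

Let $v$ be real. On the complex curve, write
\[
\nu h+\epsilon c-2E=c_1+\delta+\overline\delta,
\]
where $c_1$ is the sum of the real points having odd multiplicity in $\epsilon c$. Since $\deg\delta$ is large, there is a complex function $\varphi$ such that $\delta+\dv\varphi$ is effective and has no real point. The function $g_v=\varphi\overline\varphi$ is non-negative on the real locus. As a section of $\sL$ it vanishes on $E$, and its other real zeros are simple and form $c_1$. Put $g_v=0$ for complex $v$.

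Now take $f\in f_0+\Lambda_0$ at bounded distance from $(\lambda g_v)_v$, where $\lambda\to+\infty$. At a real place, $f$ is positive on a fixed neighbourhood of the real points of $E$, because $u>0$. Outside this neighbourhood, $f/\lambda$ tends to $g_v$ together with its derivative. So, for large $\lambda$, the real zeros of $f$ are simple and there is exactly one near each point of $c_1$. Since $\chi_v$ is killed by $2$ and vanishes on complex points, its value on the zero divisor of $f$ is $\epsilon\chi_v(c)$.

The zero divisor $d_\epsilon$ of $f$ is thus soluble at every place. Applying \eqref{eq:hyp} to its closed points gives $\sum_v\chi_v(d_\epsilon)=0$. Since $\chi_v(d_1)-\chi_v(d_0)=\chi_v(c_v)$ for every $v$, the proposition follows.
\end{proof}

\section{A reciprocity law}\label{sec:rec}

In this section we compare coverings on different fibres. Let $j\colon\Spec(k)\to\Spec(\sO)$ be the generic point, and consider the complex
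\[
K=R\pi_*\pi^*N\otimes^L(Rj_*\Z/n)|_{\sT}
\]
on $\sT$. The cohomology sheaves of the first factor are locally free over $\Z/n$. Let $W\to\sT$ be a morphism with $W$ essentially smooth over $\sO$. Smooth base change and the projection formula give
\begin{equation}\label{eq:K}
H^1(W,K)=H^1(X'\times_{\PP^r}W_k,N).
\end{equation}
Let $w$ be a good place for $t\in T(L)$, and let $x\in\sT(\F_w)$ be the reduction of $t$. Applying \eqref{eq:K} to the henselization at $w$, we get $H^1(C_{t,L_w},N)=H^1(\F_w,x^*K)$.

A \emph{type} is an isomorphism class of triples $(\F,x,\sigma)$, where $\F$ is a finite field, $x\in\sT(\F)$, and $\sigma\in H^1(\F,x^*K)$ is the class of a covering. Thus a covering of $C_{t,L_w}$ has a type, which determines whether it is soluble. For a function $\Phi$ on types, let $\Phi_w(s)$ be its value on the type of $s$ at $w$.

\begin{prop}\label{prop:Phi}
There is a $\Q/\Z$-valued function $\Phi$ on types, zero on the soluble types, such that
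\begin{equation}\label{eq:Phi}
\chi(s)=\sum_{w\ \mathrm{good}}\Phi_w(s)
\end{equation}
whenever $t\in T(L)$ and $s$ is an $n$-covering of $C_t$ that is soluble at all places which are not good.
\end{prop}
\begin{proof}
To each such $(L,t,s)$ attach the formal sum of its types at its finitely many insoluble places. As $\Q/\Z$ is injective, it suffices to prove the following. Let $(L_i,t_i,s_i)$ be finitely many such triples, with signs $\epsilon_i$. Suppose that their insoluble places can be grouped into pairs $(w,w')$ of the same type and opposite signs. Then $\sum\epsilon_i\chi(s_i)=0$.

By \eqref{eq:hyp}, we may assume that every $s_i$ has an insoluble place. Let $R$ be the semi-local ring of $\sO$ at the primes below the paired places. Let $\widetilde Z$ be the spectrum of the semi-local ring of $\prod L_i$ at the paired places. It is \'etale over $R$. Form $Z$ by gluing $w$ to $w'$ in each pair, along the given isomorphism of types. The $t_i$ define a morphism $Z\to\sT$. The classes $s_i$ agree at each node, so by the Mayer--Vietoris sequence they come from a class in $H^1(Z,K)$.

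Embed $Z$ as a closed subscheme of $\sT_R\times\A^M$ for some $M$. The completed local ring at a node is $\sO_w[y]/(y(y-\varpi))$, where $\varpi$ is a uniformizer. Hence $\Omega_{Z/R}$ is locally generated by one element. As $Z$ is semi-local, we can find $r+M-1$ functions vanishing on $Z$ whose differentials are independent at all nodes. Near $Z$ they cut out a smooth affine curve $\sD$ over $R$, containing $Z$ and mapping to $\sT$.

By Gabber's affine analogue of proper base change \cite{Ga}, the henselization of $\sD$ along $Z$ has the same cohomology with coefficients in $K$ as $Z$. We replace $\sD$ by an \'etale neighbourhood of $Z$ to which our class extends, and discard the components that miss $Z$. By \eqref{eq:K}, we obtain a class $\tilde s$ over $D=\sD_k$ that restricts to $s_i$ at the closed point $\Spec(L_i)$. It is an $n$-covering, because its geometric class is locally constant on $D$.

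Put $c=\sum\epsilon_i[\Spec(L_i)]$. It is soluble except at the primes $v$ of $R$. There it is the sum of a soluble divisor and of the differences $P_w-P_{w'}$ over the pairs. Put $F=L_w\cong L_{w'}$ and let $p$ be its residue characteristic. Then $P_w-P_{w'}$ is the norm of the difference of two points of $\sD(\sO_F)$ with the same reduction. The generalized Jacobian of their component of $D_F$ is semi-abelian, so it has a N\'eron model locally of finite type \cite[10.2, Theorem~2]{BLR}. Since $\sD$ is smooth, the Abel--Jacobi map extends to this model. The difference of the two points therefore lies in the kernel of reduction, which is a pro-$p$ group. Hence $p^i[P_w-P_{w'}]\to0$ in $G_v$.

Let $\mu$ be a large power of the product of these primes $p$. By Lemma~\ref{lem:local}, the class of $\mu c$ contains a soluble divisor at each prime of $R$. These primes lie outside $S$, so Proposition~\ref{prop:move} gives $\mu\sum\epsilon_i\chi(s_i)=0$. Since $\mu$ is prime to $n$, we are done.
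\end{proof}

We fix one such $\Phi$. Formula \eqref{eq:Phi} remains valid when we enlarge $S$ or shrink $\sT$.

\section{The quadratic part}\label{sec:quad}

After shrinking $\sT$, choose a connected finite \'etale Galois cover $\sT'\to\sT$ over which $N$ and $\mu_{4n}$ are constant and the section $b$ is defined. Let $T'$ be its generic fibre and let $t\in T'(L)$. Then $L$ is totally imaginary. The coverings of $C_t$ are the classes $\kappa(b)+a$, with $a\in H^1(L,N)=L^\times\otimes N(-1)$. For a good place $w$ and $a,a'\in H^1(L_w,N)$, put
\[
\Phi_w(a)=\Phi_w(\kappa(b)+a),\qquad \Theta_w(a,a')=\Phi_w(a+a')-\Phi_w(a)-\Phi_w(a').
\]
These functions depend only on the reduction of $t$ in $\sT'(\F_w)$. Moreover, $\Phi_w(a)=0$ if $a$ is unramified.

Call $a\in H^1(L,N)$ \emph{allowable} if it vanishes at the non-integral places and is unramified at the integral places that are not good. For such $a$ we have $\chi(\kappa(b)+a)=\chi(\kappa(b))=0$. Hence \eqref{eq:Phi} gives
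\begin{equation}\label{eq:R}
\sum_{w\ \mathrm{good}}\Phi_w(a)=0.
\end{equation}

\begin{lem}\label{lem:beta}
There is a pairing $\beta\colon N\otimes N\to\mu_n$ over $\sT$ such that $\Theta_w(a,a')=\inv_w\beta(a\cup a')$ for all $L,t,w,a,a'$ as above.
\end{lem}
\begin{proof}
Let $\{a,a'\}$ be the image of $a\cup a'$ under $H^2(L_w,N\otimes N)\cong(N\otimes N)(-1)$. The target is a fixed finite group, generated by these symbols. Consider finitely many points $x_i\in\sT'(\F_i)$ and local classes $a_i,a_i'$ at $x_i$ with $\sum\{a_i,a'_i\}=0$. We claim that $\sum\Theta(a_i,a_i')=0$.

We first realize the $x_i$ at distinct good places $w_i$ of a single $t\in T'(L)$. Lift each $x_i$ to the corresponding unramified local ring. Choose a finite extension $L_0$ of the field of constants $k_1$ of $T'$ having these local fields as completions at distinct places. By Hilbert's theorem, there is a point of $T(L_0)$ close to the images of the lifts whose fibre in $T'\times_{k_1}L_0$ is connected. This fibre is the required point.

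By Lemma~\ref{lem:PT} with $L''=L$, there is a global class $a$ equal to $a_i$ at $w_i$ and zero at the places that are not good. Let $\Sigma$ consist of all these places and those where $a$ ramifies. Now let $L''$ be the splitting field of $a$. Every element of $H^1(L''/L,N^*)$ is $\lambda\circ a$ for some homomorphism $\lambda\colon N\to N^*$. Its pairing with $(a_i')$ is an image of $\sum\{a_i,a_i'\}$, and so is zero. Lemma~\ref{lem:PT} now gives a global $a'$ equal to $a_i'$ at $w_i$, zero at the rest of $\Sigma$, and ramified outside $\Sigma$ only where $a$ is locally zero.

At a good place $w$ other than the $w_i$, either one of $a,a'$ is zero or both are unramified. So $\Theta_w(a,a')=0$ there. The claim follows from \eqref{eq:R} applied to $a$, $a'$ and $a+a'$.

The claim gives a unique pairing $\beta$ over $\sT'$. In particular $\Theta_w$ is bi-additive, so it does not change when we replace $\kappa(b)$ by another soluble covering. Since $\Phi$ is defined on $\sT$, it follows that $\beta$ is invariant under the Galois group of $\sT'/\sT$.
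\end{proof}

\begin{lem}\label{lem:alt}
The pairing $\beta$ is alternating.
\end{lem}
\begin{proof}
Since $\Theta_w$ is symmetric, $\beta$ is antisymmetric. Fix $\rho\in N(-1)$. Then
\[
\Theta_w(u\otimes\rho,u'\otimes\rho)=\epsilon\,(u,u')_w,
\]
where $(\,,)_w\in\Z/2$ is the quadratic Hilbert symbol and $\epsilon\in\{0,\frac12\}$ depends only on $\rho$. We must show that $\epsilon=0$.

Fix $t\in T'(L)$. Let $\Sigma$ be the set of places that are not good, and let $\mathfrak p$ be a good place. Choose $y\in\sO_{L,\Sigma}$ close to $0$ at the finite places of $\Sigma$, with $\ord_{\mathfrak p}y=1$. Choose $x\in\sO_{L,\Sigma}$ which is a non-square unit at $\mathfrak p$, and is close to $1$ at the finite places of $\Sigma$ and at the other primes dividing $y$. In $L'=L(\sqrt y)$ put $u=x+\sqrt y$ and $\overline u=x-\sqrt y$. The places of $L'$ outside $\Sigma$ that are not good divide $y$, and $u$ is a unit there. So $u\otimes\rho$ is allowable over $L'$. Also $(x^2-y)\otimes\rho$ is allowable over $L$.

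In the sums below, $w$ runs over places outside $\Sigma$. A place $w\mid x^2-y$ splits in $L'$. Exactly one place above it divides $u$, and there $\overline u\equiv2x$ is a unit. Subtracting the two instances of \eqref{eq:R}, we therefore get
\[
\epsilon\sum_{w\mid x^2-y}(x^2-y,2x)_w=0.
\]
Both $x$ and $x^2-y$ are squares at $\Sigma$. Two applications of Hilbert reciprocity show that this sum equals
\[
\sum_{w\mid x}(-y,x)_w=\sum_{w\mid y}(-y,x)_w=(-y,x)_{\mathfrak p}\neq0.
\]
Hence $\epsilon=0$.
\end{proof}

For a multiple $m$ of $n$, we also write $\beta$ for its pull-back along the surjection $J[m]\to N$.

\begin{lem}\label{lem:q}
After shrinking $\sT$ and enlarging $\sT'$, there is a multiple $m$ of $n$, invertible in $\sO$, such that $J[m]$ and $\mu_m$ are constant on $\sT'$ and the following holds. For every field $F\supset k$, every $t\in T(F)$ and every $m$-covering $s$ of $C_t$, there is a class $q(s)\in\Br(F)$, functorial in $F$, with these properties.
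\begin{enumerate}
\item $q(\kappa(P))=0$ for $P\in C_t(F)$.
\item $q(s)=0$ if $F=L_w$, the place $w$ is integral and $s$ is soluble.
\item If $t\in T'(F)$, then $q(a):=q(\kappa(b)+a)$ depends only on $a\in H^1(F,J[m])$ and on the given trivialization of $\mu_m$. It satisfies $q(a+a')-q(a)-q(a')=\beta(a\cup a')$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $C$ be the generic fibre of $\pi$, and put $G=G_{k(T)}$ and $\mu=\Q/\Z(1)$. Abelianizing the geometric part of $\pi_1(C)$ gives an extension
\[
1\to H\to\Pi\to G\to1,
\]
where $H$ is the full Tate module of $J$. The commutator identifies $H^2(H,\mu)$ with the group of continuous alternating forms. So $\beta\in H^2(H,\mu)^G$ by Lemma~\ref{lem:alt}.

The degree map $\Pic(C)\otimes\Q/\Z\to H^2(\overline C,\mu)=\Q/\Z$ is onto. Let $\gamma\in H^2(C,\mu)$ be the class of an element of $\Pic(C)\otimes\Q/\Z$ having the same image as $\beta$. The maps $H^i(H,\mu)\to H^i(\overline C,\mu)$ are bijective for $i\leq1$. Comparing the two Hochschild--Serre spectral sequences, we find $q\in H^2(\Pi,\mu)$ that restricts to $\beta$ on $H$ and pulls back to $\gamma$ on $C$. In particular, $q$ pulls back to zero in $\Br(C)$.

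For a suitable $m$, the class $q$ comes from $H^2(\overline\Pi,\mu_m)$, where $\overline\Pi$ is a finite quotient of $\Pi$ in which the image of $H$ is $J[m]$. After shrinking $\sT$, this is a quotient of the fundamental group of our curve over $\sT$. An $m$-covering $s$ of $C_t$ is a conjugacy class of sections of the extension of $G_F$ by $J[m]$ obtained from $\pi_1(C_t)$. It thus gives a map $G_F\to\overline\Pi$, and we let $q(s)$ be the pull-back of $q$.

For $s=\kappa(P)$, this is the value at $P$ of a Brauer class on $\pi^{-1}(T)$. That class is generically zero, hence zero, which proves (1). In (2), the map $G_F\to\overline\Pi$ is unramified, so $q(s)=0$.

For (3), enlarge $\sT'$ so that $J[m]$ and $\mu_m$ are constant and the map $\pi_1(\sT')\to\overline\Pi$ given by $b$ is trivial. Then $q(a)$ is the pull-back of $q|_{J[m]}$ along $\pm a$, the sign being a fixed convention. Write $\beta=\beta_0-\beta_0^t$ with $\beta_0$ bilinear. Then $q|_{J[m]}$ is the sum of the class of $\beta_0$ and the class of an abelian extension. The first contributes $\beta_0(a\cup a)$. The second contributes a connecting homomorphism, which is additive in $a$. This proves (3).
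\end{proof}

\section{The linear part}\label{sec:lin}

An $m$-covering induces an $n$-covering, so $\chi$ and $\Phi$ make sense for $m$-coverings. At a good place, put
\[
\Psi_w(s)=\Phi_w(s)-\inv_wq(s).
\]
Let $t\in T(L)$ and let $s$ be an $m$-covering of $C_t$. Suppose that at each place $w$ that is not good, either $s=\kappa(P)$ for a point $P\in C_t(L_w)$, or $w$ is integral and $s$ is soluble. By \eqref{eq:Phi}, Lemma~\ref{lem:q} and reciprocity for $\Br(L)$, we have
\begin{equation}\label{eq:Psi}
\chi(s)=\sum_{w\ \mathrm{good}}\Psi_w(s).
\end{equation}

Let $t\in T'(L)$. By Lemmas~\ref{lem:beta} and~\ref{lem:q}, the function $a\mapsto\Psi_w(\kappa(b)+a)$ is additive and kills the unramified classes. Put $A=\Hom(J[m](-1),\Q/\Z)$, a fixed finite group. Then
\[
\Psi_w(\kappa(b)+u\otimes\rho)=\ord_w(u)\,\phi(x)(\rho),
\]
where $\phi(x)\in A$ depends only on $\F_w$ and on the reduction $x\in\sT'(\F_w)$ of $t$.

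\begin{lem}\label{lem:char}
For $t\in T'(L)$ there is a unique homomorphism $\phi_t\colon G_L\to A$, unramified at all integral places, which sends the Frobenius element at each good place $w$ to $\phi(t\bmod w)$. It is compatible with finite extensions of $L$.
\end{lem}
\begin{proof}
Consider the map $w\mapsto\phi(t\bmod w)$ on the ideals supported at good places. Let $u$ be an $m$-th power at the non-integral places and a unit at the other places that are not good. By \eqref{eq:Psi}, the map kills the part of the divisor of $u$ supported at good places. It therefore factors through a ray class group whose modulus is supported at the non-integral places. Class field theory gives $\phi_t$. For $L'/L$ finite, the homomorphism attached to $L'$ agrees with the restriction of $\phi_t$ at almost all places of degree one over $L$. So the two are equal, by Chebotarev's theorem.
\end{proof}

For a finite \'etale $L$-scheme $Z$ with a $k$-morphism to $T'$, let $\phi_Z\colon G_L\to A$ be the sum of the corestrictions of the $\phi_t$ over the points $t$ of $Z$.

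\begin{lem}\label{lem:htpy}
Let $Z\to\A^1_L$ be finite and flat, and \'etale over $0$ and $1$. For any $k$-morphism $Z\to T'$, the fibres satisfy $\phi_{Z_0}=\phi_{Z_1}$.
\end{lem}
\begin{proof}
Extend $Z$ to a finite flat scheme over $\A^1_R$ mapping to $\sT'$, where $R=\sO_{L,\Sigma}$ is \'etale over $\sO$. For $y\in R$ with $Z_y$ \'etale over $L$, the points of $Z_y$ are integral outside $\Sigma$. So $\phi_{Z_y}$ factors through the finite group $\pi_1^{\rm ab}(\Spec R)/m$. Let $\mathfrak p$ be a prime of $R$ such that the fibre over $y\bmod\mathfrak p$ is \'etale. The value of $\phi_{Z_y}$ on the Frobenius element at $\mathfrak p$ is the sum of $\phi(x)$ over the points $x$ of this fibre. It depends only on $y\bmod\mathfrak p$.

For $i=0,1$, choose a non-empty finite set $Q_i$ of primes at which $Z_i$ is \'etale and whose Frobenius elements generate $\pi_1^{\rm ab}(\Spec R)/m$. We can take $Q_0$ and $Q_1$ disjoint. Choose $y\equiv i$ modulo the primes of $Q_i$, for both $i$. Then $\phi_{Z_0}=\phi_{Z_y}=\phi_{Z_1}$.
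\end{proof}

\begin{prop}\label{prop:cover}
After shrinking $\sT$, there is a connected finite \'etale Galois cover $\sT''\to\sT$ dominating $\sT'$, with generic fibre $T''$, such that $\phi_t=0$ for all $L$ and all $t\in T''(L)$.
\end{prop}
\begin{proof}
Let $\Omega$ be an algebraic closure of $k(T')$ and let $\eta\in T'(\Omega)$ be the generic point. Choose an algebraic point $t_0$ on the same geometric component, and a smooth connected affine curve $D\subset T'_\Omega$ through $\eta$ and $t_0$. The degree zero part of $\Pic(\overline D,E)$ is divisible. So there are divisors $c_1,\dots,c_m$ with
\[
[\eta-t_0]=[c_1+\dots+c_m],\qquad [c_1]=\dots=[c_m].
\]
By Riemann--Roch, we may assume that they have multiplicities $\pm1$, and that their supports are disjoint from each other and from $\eta$ and $t_0$. Each of these relations is then given by a function $f$ equal to $1$ on $E$, with simple zeros and poles. It defines a finite flat map $D\setminus f^{-1}(1)\to\PP^1\setminus\{1\}\cong\A^1$, which is \'etale over the two relevant points.

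All these data spread out over a finite \'etale cover $T''$ of a dense open subset of $T'$. We may assume that $T''$ is connected and Galois over its image in $T$, and that its field of constants splits $\phi_{t_0}$. We specialize to $t\in T''(L)$ and apply Lemma~\ref{lem:htpy}. This gives $\phi_t=\phi_{t_0}+m\phi_{c_1}=0$.
\end{proof}

\section{Descent to the variety}\label{sec:desc}

Let $\Gamma$ be the Galois group of $T''/T$, and consider the finite group $\Xi=H^1(\Gamma,J[m])$. Let $F$ be a number field or a local field, and let $t\in T(F)$. An element $\xi\in\Xi$ defines a class in $H^1(F,\Pic\overline C_t)$. Since $H^3(F,\Gm)=0$, this lifts to a class $\alpha_\xi\in\Br(C_t)$, unique up to constants. In particular, an adelic point of $C_t$ defines a homomorphism $\Xi\to\Q/\Z$ by the Brauer--Manin pairing.

\begin{prop}\label{prop:fibre}
Let $t\in T(L)$ have connected fibre $\Spec(L'')$ in $T''$. If an adelic point $(P_w)$ of $C_t$ is orthogonal to $\Xi$, then $\chi$ vanishes on its image in $CH_{0,\A}(X)$.
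\end{prop}
\begin{proof}
We have $\Xi=H^1(L''/L,J[m])$. By Chebotarev's theorem, this group contains all everywhere locally trivial classes of $H^1(L,J[m])$. Descent theory \cite[\S~6.1]{Sk} says that an adelic point orthogonal to those classes forces the existence of an $m$-covering $s_0$ of $C_t$. We can take $\alpha_\xi=\pm\xi\cup s_0$. So the family of values $s_0(P_w)\in H^1(L_w,J[m])$ is orthogonal to $\Xi$.

Let $\Sigma$ consist of the places that are not good and those where $s_0$ is insoluble. Outside $\Sigma$, both $s_0(P_w)$ and the classes of $\Xi$ are unramified. By Lemma~\ref{lem:PT}, there is a global class $a$ equal to $s_0(P_w)$ for $w\in\Sigma$, and ramified outside $\Sigma$ only at places split in $L''$. The covering $s=s_0-a$ equals $\kappa(P_w)$ for $w\in\Sigma$, so \eqref{eq:Psi} applies to it.

At a good place where $s$ is soluble, $\Psi_w(s)=0$. Any other good place splits in $L''$. There $\Psi_w$ is identically zero, by Lemma~\ref{lem:char} and Proposition~\ref{prop:cover} applied to the point $\Spec(L'')\to T''$. Hence $\chi(s)=0$, as required.
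\end{proof}

A \emph{local pair} consists of a finite extension $F/k_v$, a point $\tau\in T(F)$ and two points $P,P'\in C_\tau(F)$. It defines the homomorphism
\[
\Xi\to\Q/\Z,\qquad\xi\mapsto\inv\big(\alpha_\xi(P')-\alpha_\xi(P)\big).
\]
Up to sign this is the cup product with the Kummer class of $P'-P$. So it is locally constant in the pair. Let $\Xi_0\subset\Xi$ be the subgroup of elements whose class in $H^1(k(T),\Pic\overline C)$ comes from $\Br(X)$, where $C$ is the generic fibre.

\begin{lem}\label{lem:unram}
If $\xi\in\Xi$ is killed by all local pairs over almost all places $v$, then $\xi\in\Xi_0$.
\end{lem}
\begin{proof}
Over $k'$, the class $\alpha'=\pm\xi\cup\kappa(b)$ on $\pi^{-1}(T)$ lifts $\xi$ and vanishes along $b$. By hypothesis it vanishes at all $k'_w$-points, for almost all $w$. By Harari's theorem \cite[Th\'eor\`eme~2.1.1]{Ha}, such a class is unramified. Thus $\alpha'\in\Br(X'_{k'})$.

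Put $V_0=V\cap\A^r$ and $Y=\pi^{-1}(V_0)$. By Lemma~\ref{lem:fib}(2), the units on $Y_{\overline k}$ are constant and $\Pic(Y_{\overline k})=\Pic(C_{\overline k(T)})$. For a field $F\supset k'$, restriction to the section $b$ shows that
\begin{equation}\label{eq:ker}
\ker\big(\Br(Y_F)\to H^1(F(T),\Pic\overline C)\big)=\Br(V_{0,F})=\Br(F).
\end{equation}
Hence the natural map of complexes of $G_k$-modules
\[
\tau_{\geq1}R\Gamma(Y_{\overline k},\Gm)\to R\Gamma(\overline k(T),\Pic\overline C)[-1]
\]
is bijective on $H^1$ and injective on $H^2$. Its cone has no cohomology below degree two. So $H^2(k,-)$ of the cone injects into the geometric $H^2$ of the cone, where the image of $\xi$ vanishes because $\alpha'$ exists. It follows that $\xi$ comes from $H^2(k,\tau_{\geq1}R\Gamma(Y_{\overline k},\Gm))$. Since $H^3(k,\Gm)=0$, it comes from some $\alpha\in\Br(Y)$.

By \eqref{eq:ker}, $\alpha_{k'}-\alpha'$ is constant, so $\alpha_{k'}$ is unramified on $X'_{k'}$. The only prime divisor of $X'$ outside $Y$ lies over the hyperplane at infinity, and it is geometrically integral. The residue of $\alpha$ along it dies over $k'$, so it is given by a cyclic subextension of $k'/k$. It vanishes by Lemma~\ref{lem:fib}(1). Thus $\alpha\in\Br(X')=\Br(X)$.
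\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}
For each $\xi\in\Xi_0$, choose a lift $A_\xi\in\Br(X)$. Shrink $T$ so that $A_\xi$ lifts $\xi$ on every fibre. Enlarge $S$ so that each $A_\xi$ vanishes on $CH_0(X_v)$ for $v\notin S$. We may also assume that $V$ extends to an open set $\sV\subset\PP^r_{\sO}$ with points over all residue fields, over which $\pi$ is flat with geometrically integral fibres. By the Weil bounds and Hensel's lemma, we may further assume that
\begin{equation}\label{eq:pts}
C_t(L_w)\neq\emptyset\quad\text{if $w$ is not over $S$ and }t\in\sV(\sO_w).
\end{equation}

Let $\Delta\subset\Hom(\Xi,\Q/\Z)$ be generated by the local pairs over places outside $S$. By Lemma~\ref{lem:unram}, every homomorphism that kills $\Xi_0$ lies in $\Delta$. Fix a finite list of such pairs, with repetitions, so that every element of $\Delta$ is the sum over a sublist.

Fix a closed point $P_0$ of $\pi^{-1}(T)$. It is orthogonal to $\Br(X)$, and $\chi$ kills it by \eqref{eq:hyp}. Let $M_0$ be a positive integer killing $\chi$ and the $A_\xi$, and put $M=2M_0\deg P_0$. Let $\mathcal B\subset\Br(X)$ be the finite group generated by the $A_\xi$ and by the elements of $\Br(k)[M]$ that vanish outside $S$. We show that $\chi(z)=0$ for every $z$ orthogonal to $\mathcal B$. As $\mathcal B$ is finite, it then follows that $\chi$ is induced by an element of $\mathcal B$.

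\emph{Choice of $L$.} Only the $z_v$ with $v\in S$ matter. Their degrees are congruent modulo $M$ at the finite places, and have the same parity at the real places. Represent them by cycles on $\pi^{-1}(T)$. At the finite places we add $M$ times effective cycles and multiples of $M_0P_0$. At the infinite places we add twice effective cycles and complex points. In this way we make the $z_v$ effective of one large degree, without changing their pairings with $\chi$ and the $A_\xi$.

By Krasner's lemma, there is an extension $L/k$ of this degree with the following properties.
\begin{itemize}
\item For $v\in S$ there are points $P_w\in\pi^{-1}(T)(L_w)$, for $w\mid v$, whose push-forwards add up to $z_v$.
\item The pairs on our list are defined over completions of $L$ at distinct places.
\item $L$ is totally ramified at a prime that is unramified in the field of constants of $T''$.
\end{itemize}
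The last condition implies that $T''\times_kL$ is connected.

\emph{Choice of $t$.} By Hilbert's theorem, there is $t_0\in T(L)$ with connected fibre in $T''$ which is close to $\pi(P_w)$ above $S$, and close to the base points of the listed pairs at their places. Connectedness of the fibre is witnessed by finitely many Frobenius elements. So all these properties persist for points close to $t_0$ at a finite set $\Sigma$ of places, which we take to contain those above $S$.

Let $\Sigma_1$ be the finite set of places outside $\Sigma$ where $t_0\notin\sV(\sO_w)$. Choose a general $t_1\in V(L)$ lying in $\sV(\sO_w)$ for $w\in\Sigma_1$. By Lemma~\ref{lem:fib}(2), the line through $t_0$ and $t_1$ is contained in $V$. Its closure is contained in $\sV$ outside a finite set $\Sigma_2$. Choose $t\in T(L)$ on this line, close to $t_1$ at $\Sigma_1$ and close to $t_0$ at $(\Sigma\cup\Sigma_2)\setminus\Sigma_1$. Then $t\in\sV(\sO_w)$ for all $w\notin\Sigma$.

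We can take $t_0$ integral at the places used to witness connectedness. By \eqref{eq:pts} and the implicit function theorem, $C_t$ then has an adelic point $(Q_w)$ with the following properties. It is close to $P_w$ above $S$, and close to the first point of each listed pair. The second point of each pair also deforms to $C_t$.

\emph{Conclusion.} For $\xi\in\Xi_0$, we have
\[
\sum_w\inv_wA_\xi(Q_w)=\sum_{v\in S}\inv_vA_\xi(z_v)=0.
\]
So the homomorphism $\Xi\to\Q/\Z$ defined by $(Q_w)$ lies in $\Delta$. Replace the first point by the second at the places of a suitable sublist. This makes the adelic point orthogonal to $\Xi$ and does not change it above $S$. Proposition~\ref{prop:fibre} now gives $\chi(z)=0$. \qed

\section{Application: Zero-cycles and Brauer classes}

We deduce the theorems of the introduction. Recall that every linear curve section has a divisor of degree $e$.

\subsection{Proof of Theorem~\ref{thm:A}}
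Suppose that (2) fails for some $n$ and $S$. Then there is a homomorphism $\chi\colon\prod_{v\in S}CH_0'(X_v)/n\to\Q/\Z$ that kills the images of all Selmer families of level $n$ on linear sections, with $\chi(z)\neq0$. By Theorem~\ref{thm:key}, $\chi$ is induced by a Brauer class. So (1) fails.

Conversely, assume (2) and let $\alpha\in\Br(X)[n]$. Choose $S$ such that $\alpha$ vanishes on $CH_0(X_v)$ for $v\notin S$. Applying (2) with level $ne$ and using Lemma~\ref{lem:orth}, we see that $z$ is orthogonal to $\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:B}}
Apply Theorem~\ref{thm:A} with level $nl$ and a set $S$ containing a finite place $v$. The image of a Selmer family over $L$ has degree $[L:k]$ at $v$. These degrees add up to $1$ modulo $l$, so one of them is prime to $l$. Let $C$ be the corresponding curve and $s$ its covering. The family provides local zero-cycles of degree one on $C$ and local points on $P_s$. Hence $[P_s]\in\Sha(J)$ and $[\Pic^1_C]=nl[P_s]$. \qed

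\subsection{Proof of Theorem~\ref{thm:C}}
The condition is necessary because $\Br(X)$ is a torsion group. Conversely, we may enlarge $n$ so that it kills $\chi$. By Lemma~\ref{lem:orth}, $\chi$ vanishes on the Selmer families of level $ne$ on all smooth linear curve sections. Theorem~\ref{thm:key} then applies. \qed

\end{document}
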